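\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ma}{\mathfrak{M}_{n,m}}
\newcommand{\V}{V_{n,n-k}}
\newcommand{\Pm}{\mathcal{P}_m}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\begin{document}

\title[The Fuglede formula via Gaussian integrals]
{The Fuglede formula on matrix spaces via Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ournycheva and Rubin identifies the mean value of the
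$k$-plane transform on the space of real $n\times m$ matrices with a Riesz
potential. We give a short self-contained proof for the full classes of
$L^p$ and continuous functions in the original statement. The two sides are
convolutions with $O(n)$-invariant distributions which agree on Gaussians
and therefore coincide. Convergence follows by comparing orthonormal frames
with Gaussian matrices.
\end{abstract}

\maketitle

\section{Introduction}

If the $k$-plane transform $\hat f$ of a function on $\R^n$ is averaged over
all planes through a point, the result is a Riesz potential:
\begin{equation}\label{fug}
c\,(\hat f)^\vee=I^kf .
\end{equation}
This identity dates from B. Fuglede's paper of 1958 \cite{Fu}.
E. Ournycheva and B. Rubin \cite[Theorem 5.4]{OR1} carried it over to
functions of a real $n\times m$ matrix, where the Radon transform had been
introduced by E.E. Petrov \cite{Pe}. Their theorem covers $f\in L^p$ with
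$1\le p<(n+m-1)/(k+m-1)$, and continuous $f$ with
$f(x)=O(\det(I_m+x'x)^{-\lambda/2})$, $\lambda>k+m-1$. Both bounds are known
to be sharp \cite{OR2}. The purpose of this note is to give a simpler proof
of that theorem; see Theorem \ref{main}.

There are two things to prove. First, the kernel of $I^k$, which for $k<m$
exists only by analytic continuation, must be identified with an average of
Lebesgue measures on planes. In \cite{OR1} the cases $k\ge m$ and $k<m$ are
computed separately in matrix polar coordinates. The second case is reduced
to the equality $I^0f=f$, and this is drawn from the functional equation for
the zeta integral of $\det(x'x)$. When $2m\ge n+2$, the proofs of that
equation in \cite{FK} and \cite{Ru1} need Bessel functions of matrix
argument and a Bernstein identity. Second, the integrals must be shown to
converge. This step is quoted in \cite{OR1} from \cite{OR2}, where it rests
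on expressing transforms of radial functions as G{\aa}rding--Gindikin
fractional integrals on the cone of positive definite matrices. The
treatment in \cite{Ru1}, which uses matrix heat kernels, gives \eqref{fug}
for the smaller range $p<n/(k+m-1)$. For further developments see
\cite{Ru2}, \cite{OR3}.

We replace each of the two steps by a Gaussian integral. After
normalization, both kernels take the value $(\det s)^{-k/2}$ on the function
$\exp(-\pi\tr(xsx'))$, and such values determine an $O(n)$-invariant
distribution. This settles all $k$ at once. For convergence, we bound an
average over orthonormal frames by an average over Gaussian matrices, which
equals $\det(I_m+x'x)^{(k-n)/2}$. No integral over the cone or over a
boundary orbit of it occurs, and the functional equation becomes a two-line
corollary. Beyond calculus and linear algebra, we use only the
Stone--Weierstrass theorem and the basic properties of tempered
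distributions.

The ingredients have a history. Identifying a distribution at the discrete
Wallach points by its Laplace transform is standard on symmetric cones
\cite[Chapter VII]{FK}. Lemma \ref{uniq} is a dual form of the density of
Gaussians among invariant Schwartz functions, and we do not claim it as new;
compare \cite[Section 2]{CKMRV} and \cite[Proposition 4.1]{RS}. Lemma
\ref{hua} is a classical integral of the type computed by Hua \cite{Hua}.
The triangular coordinates in Lemma \ref{cont} are Bartlett's \cite{Ba}, and
their use for analytic continuation follows \cite[Section 4]{Ru1}. Proving
convergence by integration against a Gaussian also appears in \cite{Ru1}.
The weight in Lemma \ref{weight} is that of \cite{So} ($m=1$) and
\cite{OR2}. Passing between Haar measure and Gaussian matrices is a familiar
device, applied to the Blaschke--Petkantschin formula in \cite{Sha}. Our
contribution is the resulting proof, in particular the comparison argument
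in Lemma \ref{weight}.

\section{Preliminaries}

Throughout, $n\ge m\ge1$ and $0<k<n$. We write $\Ma$ for the real $n\times m$
matrices with Lebesgue measure, $x'$ for the transpose, and
\[
\|x\|=(\tr x'x)^{1/2},\qquad |x|_m=\det(x'x)^{1/2}.
\]
The set of positive definite symmetric $m\times m$ matrices is $\Pm$, and
$d\gamma$ is the Haar probability measure on $O(n)$. Functions are assumed
Borel measurable. A function or distribution on $\Ma$ is \emph{radial} if it
is invariant under $x\mapsto\gamma x$, $\gamma\in O(n)$. The Schwartz space
is $\Sch$, the pairing $(T,f)$ is bilinear, and
$(\F f)(y)=\int f(x)\exp(2\pi i\tr y'x)\,dx$.

For $s\in\Pm$ put $e_s(x)=\exp(-\pi\tr(xsx'))$, and let $e=e_{I_m}$. The
usual Gaussian integral, applied to each row, gives
\begin{equation}\label{gauss}
\int_{\M_{N,m}}\exp(-\pi\tr(usu'))\,du=(\det s)^{-N/2},\qquad
\F e_s=(\det s)^{-n/2}e_{s^{-1}} .
\end{equation}
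In particular, $e*e_s$ is a constant multiple of $e_r$ with
$r=(I_m+s^{-1})^{-1}$.

\begin{lemma}\label{uniq}
If $T\in\Sch'(\Ma)$ is radial and $(T,e_s)=0$ for all $s\in\Pm$, then $T=0$.
\end{lemma}

\begin{proof}
The function $g=T*e$ is continuous, radial and of polynomial growth, and
$(g,e_s)=(T,e*e_s)=0$ for all $s$. Let $A$ be the complex linear span of the
$e_s$. Since $e_re_s=e_{r+s}$, it is an algebra, and the integrable function
$ge$ annihilates it. The algebra $A$ is closed under conjugation, and its
elements vanish at infinity and have no common zero. It separates
$O(n)$-orbits, because the numbers $\tr(sx'x)$ determine the Gram matrix
$x'x$, which determines the orbit of $x$. By the Stone--Weierstrass theorem
on $\Ma/O(n)$, the function $\bar ge$ is a uniform limit of elements of $A$.
Hence $\int|g|^2e^2\,dx=0$. So $e\,\F T=\F g=0$, and $T=0$.
\end{proof}

\begin{lemma}\label{hua}
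The integral $J_N(\lambda)=\int_{\M_{N,m}}\det(I_m+u'u)^{-\lambda/2}\,du$ is
finite for $\lambda>N+m-1$.
\end{lemma}

\begin{proof}
Let $v$ be the last row of $u$ and write $I_m+u'u=q+v'v$, where $q\in\Pm$
depends only on the other rows. If $v=zq^{1/2}$, then
$dv=(\det q)^{1/2}dz$ and $\det(q+v'v)=(1+\|z\|^2)\det q$. Thus
\[
J_N(\lambda)=J_{N-1}(\lambda-1)\int_{\R^m}(1+\|z\|^2)^{-\lambda/2}\,dz,
\qquad J_0=1,
\]
and the claim follows by induction.
\end{proof}

\section{Riesz potentials}

We abbreviate $\Gamma_m(z)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(z-j/2)$.
The Riesz potential of order $\alpha$ is $I^\alpha f=f*h_\alpha$, where
\[
h_\alpha(x)=\frac{\Gamma_m((n-\alpha)/2)}
{2^{\alpha m}\pi^{nm/2}\,\Gamma_m(\alpha/2)}\,|x|_m^{\alpha-n}
\qquad\text{for }\re\alpha>m-1 .
\]
For other $\alpha$ the distribution $h_\alpha$ is defined by analytic
continuation; poles are excluded. It is convenient to write
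$h_\alpha=c(\alpha)\rho_\alpha$, with
\begin{equation}\label{const}
c(\alpha)=2^{-\alpha m}\pi^{-\alpha m/2}\,
\frac{\Gamma_m((n-\alpha)/2)}{\Gamma_m(n/2)},
\end{equation}
\begin{equation}\label{rho}
\rho_\alpha(x)=\pi^{(\alpha-n)m/2}\,
\frac{\Gamma_m(n/2)}{\Gamma_m(\alpha/2)}\,|x|_m^{\alpha-n}
=|x|_m^{\alpha-n}\prod_{j=1}^m\frac{\omega_{\alpha-j+1}}{\omega_{n-j+1}} .
\end{equation}
Here $\omega_z=2\pi^{z/2}/\Gamma(z/2)$ is entire, and $\omega_N$ is the area
of the unit sphere in $\R^N$.

\begin{lemma}\label{cont}
For $\re\alpha>m-1$ and $f\in\Sch$, the integral $(\rho_\alpha,f)$ converges
absolutely. It extends to an entire family of radial tempered distributions,
and
\begin{equation}\label{value}
(\rho_\alpha,e_s)=(\det s)^{-\alpha/2},\qquad \alpha\in\C,\quad s\in\Pm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\re\alpha>m-1$. Averaging over $O(n)$ is continuous on $\Sch$, so we
may take $f$ radial. For $j=1,\dots,m$ in turn, write the last $n-j+1$
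entries of the $j$th column in ordinary polar coordinates as $t_j\theta$. An
orthogonal transformation of the last $n-j+1$ rows moves $\theta$ to the
first coordinate vector. It leaves the integrand unchanged, fixes the
earlier columns (which already vanish in these rows), and preserves Lebesgue
measure in the later ones. So this step contributes
$\omega_{n-j+1}t_j^{n-j}dt_j$. At the end $x$ is upper triangular and
$|x|_m=t_1\cdots t_m$. Therefore
\begin{equation}\label{tri}
(\rho_\alpha,f)=\int_{(0,\infty)^m}F(t_1,\dots,t_m)
\prod_{j=1}^m\omega_{\alpha-j+1}\,t_j^{\alpha-j}\,dt_j ,
\end{equation}
where $F$ is the integral of $f$ over the upper triangular $n\times m$
matrices with diagonal $t_1,\dots,t_m$. The same computation with absolute
values proves absolute convergence.

The function $F$ lies in $\Sch(\R^m)$ and depends continuously on $f$. It is
even in each variable, since changing the sign of a row does not change $f$.
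The operator $D=-(2\pi t)^{-1}\partial_t$ acts continuously on Schwartz
functions $\phi$ that are even in $t$, and integration by parts gives
\[
\omega_z\int_0^\infty\phi\;t^{z-1}dt
=\omega_{z+2}\int_0^\infty(D\phi)\,t^{z+1}dt,\qquad \re z>0 .
\]
Using this $N$ times in each variable continues \eqref{tri} to
$\re\alpha>m-1-2N$, for every $N$.

If $f=e$, then $F=\exp(-\pi\sum t_j^2)$ and \eqref{tri} is a product of $m$
integrals equal to $1$. The substitution $x=ys^{-1/2}$, for which
$dx=(\det s)^{-n/2}dy$ and $|x|_m=(\det s)^{-1/2}|y|_m$, now gives
\eqref{value} for $\re\alpha>m-1$. Both \eqref{value} and radiality persist
under continuation.
\end{proof}

\begin{lemma}\label{kernel}
The distribution $\rho_k$ is the positive measure $\mu_k$ given by
\begin{equation}\label{mu}
(\mu_k,f)=\int_{O(n)}d\gamma\int_{\M_{k,m}}
f\big(\gamma\col{u}{0}\big)\,du .
\end{equation}
\end{lemma}

\begin{proof}
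The measure $\mu_k$ is radial and tempered, and
$(\mu_k,e_s)=(\det s)^{-k/2}$ by \eqref{gauss}. By \eqref{value}, Lemma
\ref{uniq} applies to $\rho_k-\mu_k$.
\end{proof}

The function $c(\alpha)$ is finite and positive at $k=1,\dots,n-m$ and has a
pole at every integer $k$ with $n-m<k<n$. So $I^k$ is defined precisely when
$k\le n-m$, and then
\begin{equation}\label{hk}
h_k=c(k)\,\mu_k .
\end{equation}
As $h_k$ is a measure, $I^kf=f*h_k$ makes sense at every point where the
integral converges absolutely. This agrees with
\cite[Definition 3.3]{OR1}. (There $SO(n)$ is used in place of $O(n)$. The
average is the same, because reflection in the last row fixes $\col{u}{0}$.)

\section{Radon transforms}

\subsection{Matrix planes and the definition of the transform}
Let $\V=\{\xi\in\M_{n,n-k}:\xi'\xi=I_{n-k}\}$. Its invariant probability
measure $d\xi$ is the image of $d\gamma$ under $\gamma\mapsto\gamma\xi_0$,
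where $\xi_0=\col{0}{I_{n-k}}$. For $\xi\in\V$ and $t\in\M_{n-k,m}$, the
\emph{matrix $k$-plane} $\tau(\xi,t)$ is the set of $x\in\Ma$ with
$\xi'x=t$. The \emph{Radon transform} integrates $f$ against the Euclidean
measure of this plane:
\[
\hat f(\xi,t)=\int_{\M_{k,m}}f\big(\gamma\col{u}{t}\big)\,du,
\qquad \gamma\in O(n),\quad\gamma\xi_0=\xi .
\]

\subsection{Existence}
The $L^p$ theory comes down to the following inequality.

\begin{lemma}\label{weight}
There is a constant $C=C(n,k)$ such that, for all $x\in\Ma$,
\[
w(x):=\int_{\V}\exp(-\pi\|\xi'x\|^2)\,d\xi\le C\det(I_m+x'x)^{(k-n)/2}.
\]
\end{lemma}

\begin{proof}
Let $a\in\M_{n,n-k}$, $\|a\|\le1$. Choose $\xi\in\V$ whose columns span a
space containing the columns of $a$. Then $a=\xi b$ with
$\|b\|=\|a\|\le1$, so $\|a'y\|\le\|\xi'y\|$ for all $y\in\Ma$. Hence
\[
w(x)=\int_{O(n)}\exp(-\pi\|\xi'\gamma x\|^2)\,d\gamma
\le\int_{O(n)}\exp(-\pi\|a'\gamma x\|^2)\,d\gamma .
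\]
Multiply by $\exp(-\pi\|a\|^2)$ and integrate over $\|a\|\le1$. On the
right, enlarge the domain to all $a$ and remove $\gamma$ by the substitution
$a\mapsto\gamma a$. This gives
\[
w(x)\int_{\|a\|\le1}\exp(-\pi\|a\|^2)\,da
\le\int_{\M_{n,n-k}}\exp\big(-\pi\tr(a'(I_n+xx')a)\big)\,da .
\]
The last integral is Gaussian and equals $\det(I_n+xx')^{(k-n)/2}$. Finally,
$\det(I_n+xx')=\det(I_m+x'x)$.
\end{proof}

\begin{theorem}\label{exist}
Let $f\ge0$.

\noindent{\rm (i)} If $1\le p<(n+m-1)/(k+m-1)$, there is a constant $C_p$
independent of $f$ such that
\begin{equation}\label{lp}
\int_{\V}d\xi\int_{\M_{n-k,m}}\hat f(\xi,t)\exp(-\pi\|t\|^2)\,dt
\le C_p\|f\|_p .
\end{equation}

\noindent{\rm (ii)} If $f(x)\le B\det(I_m+x'x)^{-\lambda/2}$ and
$\lambda>k+m-1$, then $\hat f$ is bounded.
\end{theorem}

\begin{proof}
(i) In the variable $x=\gamma\col{u}{t}$ we have $t=\xi'x$, so the left side
of \eqref{lp} equals $\int fw\,dx$. By H\"older's inequality it suffices to
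show that $w\in L^{p'}$, where $1/p+1/p'=1$. For $p=1$ this holds because
$w\le1$. For $p>1$ the condition on $p$ says that $(n-k)p'>n+m-1$, so Lemmas
\ref{weight} and \ref{hua} give $\int w^{p'}dx\le C^{p'}J_n((n-k)p')<\infty$.

(ii) For $x=\gamma\col{u}{t}$ we have $x'x=u'u+t't$, whence
$\det(I_m+x'x)\ge\det(I_m+u'u)$. Thus $\hat f\le BJ_k(\lambda)<\infty$.
\end{proof}

\section{The dual Radon transform and the Fuglede formula}

The \emph{dual Radon transform} averages a function of planes over the
planes passing through $x$:
\[
\check\varphi(x)=\int_{\V}\varphi(\xi,\xi'x)\,d\xi .
\]
We can now prove the theorem of Ournycheva and Rubin.

\begin{theorem}\label{main}
Let $1\le k\le n-m$. Suppose that either

\noindent{\rm (a)} $f\in L^p(\Ma)$, where $1\le p<(n+m-1)/(k+m-1)$, or

\noindent{\rm (b)} $f$ is continuous and
$f(x)=O(\det(I_m+x'x)^{-\lambda/2})$, where $\lambda>k+m-1$.

\noindent Then
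\begin{equation}\label{final}
c\,(\hat f)^\vee(x)=(I^kf)(x),\qquad
c=2^{-km}\pi^{-km/2}\,\frac{\Gamma_m((n-k)/2)}{\Gamma_m(n/2)} .
\end{equation}
Both sides converge absolutely, and the equality holds, for almost all $x$
in case {\rm (a)} and for all $x$ in case {\rm (b)}.
\end{theorem}

\begin{proof}
Splitting $f$ into four nonnegative parts, we may assume $f\ge0$. If
$\xi=\gamma\xi_0$, the plane $\tau(\xi,\xi'x)$ is parameterized isometrically
by $u\mapsto x-\gamma\col{u}{0}$. Hence, for every $x$,
\[
(\hat f)^\vee(x)=\int_{O(n)}d\gamma\int_{\M_{k,m}}
f\big(x-\gamma\col{u}{0}\big)\,du=(f*\mu_k)(x).
\]
Since $c=c(k)$, formula \eqref{hk} turns this into \eqref{final}, with
values in $[0,\infty]$. It remains to see that the values are finite.

In case (b), $\hat f$ is bounded by Theorem \ref{exist}(ii), and so is its
average. In case (a), integrate against $e(x)$. For fixed $\xi$ put
$x=\gamma\col{u}{t}$. The factor $\exp(-\pi\|u\|^2)$ has integral $1$, and
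what remains is the left side of \eqref{lp}. Thus
\begin{equation}\label{loc}
\int_{\Ma}(\hat f)^\vee(x)\,e(x)\,dx\le C_p\|f\|_p<\infty,
\end{equation}
and $(\hat f)^\vee$ is finite almost everywhere.
\end{proof}

\begin{remark}
By \eqref{loc}, changing $f$ on a null set changes the two sides of
\eqref{final} only on a null set. The restriction $k\le n-m$ is present only
because $c$ and $I^k$ are otherwise undefined. The proof gives
$(\hat f)^\vee=f*\rho_k$, under (a) or (b), for every $0<k<n$.
\end{remark}

\section{Inversion problem for the Radon transform}

This section is not needed for Theorem \ref{main}. It shows that the
functional equation, on which the original proof depends, follows from the
same lemmas, with no distinction between $2m<n+2$ and $2m\ge n+2$.

\begin{corollary}\label{fe}
We have $\F\rho_\alpha=\rho_{n-\alpha}$ for all $\alpha\in\C$. In
particular, if $1\le k\le n-m$, then $\F h_k$ is the locally integrable
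function $|2\pi y|_m^{-k}$.
\end{corollary}

\begin{proof}
By \eqref{gauss} and \eqref{value},
$(\F\rho_\alpha,e_s)=(\det s)^{(\alpha-n)/2}=(\rho_{n-\alpha},e_s)$, and
Lemma \ref{uniq} applies. The second statement follows from \eqref{const}
and \eqref{rho}, since $n-k>m-1$.
\end{proof}

We thus recover the inversion formula of \cite[Section 6]{OR1}.

\begin{corollary}
Let $k$, $f$ and $c$ be as in Theorem \ref{main}. If $\phi,\psi\in\Sch$
satisfy $(\F\psi)(y)=|2\pi y|_m^{k}\,(\F\phi)(y)$, then
\[
(f,\phi)=c\,\big((\hat f)^\vee,\psi\big).
\]
\end{corollary}

\begin{proof}
Corollary \ref{fe} gives $h_k*\psi=\phi$. The integrals of $|f|*h_k$ over
unit balls are uniformly bounded: in case (b) the function is bounded, and
in case (a) we apply \eqref{loc} to the translates of $|f|$. As $h_k$ is
even, Fubini's theorem yields
$c\,((\hat f)^\vee,\psi)=(f*h_k,\psi)=(f,h_k*\psi)=(f,\phi)$.
\end{proof}

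\begin{thebibliography}{CKMRV}

\bibitem[Ba]{Ba} M.S. Bartlett, \emph{On the theory of statistical
regression}, Proc. Roy. Soc. Edinburgh \textbf{53} (1933), 260--283.

\bibitem[CKMRV]{CKMRV} H. Cohn, A. Kumar, S.D. Miller, D. Radchenko and
M. Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and
interpolation formulas}, Ann. of Math. \textbf{196} (2022), 983--1082;
arXiv:1902.05438.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric
cones}, Clarendon Press, Oxford, 1994.

\bibitem[Fu]{Fu} B. Fuglede, \emph{An integral formula}, Math. Scand.
\textbf{6} (1958), 207--212.

\bibitem[Hua]{Hua} L.K. Hua, \emph{Harmonic analysis of functions of several
complex variables in the classical domains}, Amer. Math. Soc., Providence,
1963.

\bibitem[OR1]{OR1} E. Ournycheva and B. Rubin, \emph{An analogue of the
Fuglede formula in integral geometry on matrix spaces}, Contemp. Math.
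\textbf{382} (2005), 305--320; arXiv:math/0401127. Statement numbers refer to
the arXiv text.

\bibitem[OR2]{OR2} E. Ournycheva and B. Rubin, \emph{The Radon transform of
functions of matrix argument}, arXiv:math/0406573.

\bibitem[OR3]{OR3} E. Ournycheva and B. Rubin, \emph{Semyanistyi's integrals
and Radon transforms on matrix spaces}, J. Fourier Anal. Appl. \textbf{14}
(2008), 60--88.

\bibitem[Pe]{Pe} E.E. Petrov, \emph{The Radon transform in spaces of
matrices}, Trudy Sem. Vektor. Tenzor. Anal. \textbf{15} (1970), 279--315
(Russian).

\bibitem[RS]{RS} D. Radchenko and M. Stoller, \emph{Fourier non-uniqueness
sets from totally real number fields}, arXiv:2108.11828.

\bibitem[Ru1]{Ru1} B. Rubin, \emph{Zeta integrals and integral geometry in
the space of rectangular matrices}, arXiv:math/0406289.

\bibitem[Ru2]{Ru2} B. Rubin, \emph{Riesz potentials and integral geometry in
the space of rectangular matrices}, Adv. Math. \textbf{205} (2006),
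549--598.

\bibitem[Sha]{Sha} M. Sharifitabar, \emph{Derivation of a formula of
Blaschke and Petkantschin using probabilistic ideas}, arXiv:2002.08779.

\bibitem[So]{So} D.C. Solmon, \emph{A note on $k$-plane integral
transforms}, J. Math. Anal. Appl. \textbf{71} (1979), 351--358.

\end{thebibliography}

\end{document}
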